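\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Pulse-Position Modulation Is Optimal: Exact Signal Design for Optical Channels Without a Phase Reference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photon-starved links send one of $M$ messages by lighting one of $M$ slots and counting photons. Whether another signal set of the same energy can do better against background light is a question that goes back to Gagliardi and Karp in 1969. We prove that none can, even if the photon counter is replaced by an arbitrary quantum measurement. On the thermal-noise bosonic channel with an unknown carrier phase, pulse-position modulation (PPM) with photon counting minimizes the error probability over all coherent-state signal sets and all receivers. This holds for every $M$, energy, background level, prior, and fading law, and also for list decoding and Holevo information. Overlapping signals have noncommuting likelihood ratios, but the upper level spaces of these ratios are polynomial ideals. Every signal set is a limit of linear images of one that uses separate modes, and the limit can only enlarge intersections of the ideals. The exact minimum error probability follows. Without fading, it gives the error exponent at all rates and the number of nats that $E$ photons carry, to within $O(1)$. A commutative counterpart of the argument proves PPM optimal on the Poisson channel with dark current, which answers the question in its original form and confirms Wyner's signal-design conjecture at duty cycle $1/M$.
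\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{W}{hen} photons are scarce and bandwidth is not, as on a deep-space link, the standard transmitter uses pulse-position modulation (PPM) \cite{jarzyna2025}. It puts all the energy of a message into one of $M$ slots, and the receiver selects the slot with the largest count. Without background light, this receiver errs only if no photon arrives. With background light, an empty slot can outcount the pulse, and it is not evident that PPM is the right choice. Gagliardi and Karp \cite{gagliardi1969} asked which intensities of a given energy maximize the probability of correct detection in Poisson noise. They gave evidence for PPM, but its global optimality was left open. Wyner \cite{wyner1987} later posed the peak-limited form of the problem, in which the conjectured optimum at duty cycle $1/M$ is again PPM.

Pairwise distances do not decide the question. An error occurs if any competitor beats the true message, so signals that share slots may gain by making their error events coincide. The alternatives are wider still if the receiver may act on the field before detecting it. A transmitter can then spend part of its energy on a pilot and modulate the phase of the rest. The receiver can interfere slots, displace or squeeze the field, and measure all modes jointly. The best receiver for a general signal set is the solution of an operator optimization with no known closed form \cite{yuen1975,helstrom1976}, so the competitors of PPM cannot even be evaluated explicitly.

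Yet they can all be compared with it. A state of $d$ photons is a polynomial of degree $d$, with one variable per mode. Adding a photon never lowers the likelihood ratio of a signal against the background. The states on which this ratio exceeds a threshold are therefore closed under multiplication, that is, they form an ideal. Ideals behave well under all invertible linear changes of variables, including nonunitary ones, and such changes bring signals in separate modes arbitrarily close to any given signal set. We bound the performance of every receiver by dimensions of intersections of these ideals, which move in only one direction in the limit.

Three questions arise: whether overlap between signals can ever help, what the smallest error probability is, and whether the answer persists when the receiver is restricted to counting photons in Poisson noise. We answer them for every finite $M$.

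\subsection{Contributions}
\begin{enumerate}
\item \emph{Separation} (Section~\ref{sec:separation}, Theorem~\ref{thm:separation}). For signal states whose likelihood ratios increase with photon number, moving the messages to orthogonal modes never lowers the success probability, at any list size, or the Holevo information. A correlation inequality for noncommuting photon numbers is a special case (Corollary~\ref{cor:correlation}).
\item \emph{Optimality of PPM} (Theorem~\ref{thm:ppm}, Proposition~\ref{prop:gap}). Without a phase reference, PPM with photon counting is optimal among all coherent-state signal sets and all quantum receivers. Among equiprobable equal-energy sets, only orthogonal ones are optimal. Corollary~\ref{cor:multipath} treats Rayleigh multipath.
\item \emph{Exact limits} (Theorem~\ref{thm:limits}). Known evaluations of PPM become converses. We obtain the error exponent at all rates and the largest log-size of a signal set up to a bounded term.
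\item \emph{The Poisson channel} (Theorem~\ref{thm:poisson}, Corollary~\ref{cor:slots}). Disjoint full-amplitude pulses are optimal at every dark current whenever they fit in the signaling interval. This settles the problem of Gagliardi and Karp.
\end{enumerate}

\section{Related Work}\label{sec:related}
\textbf{Signal design for photon counting.} Pulsed signals were shown to be optimal for a weak-signal criterion \cite{reiffen1963}, for binary detection \cite{abend1966}, for an average distance between signals \cite{gagliardi1969}, and for the cutoff rate \cite{snyder1980}. Wyner found the capacity and error exponent of the peak-limited Poisson channel \cite{wyner1988}, and Wang and Wornell showed that PPM is nearly capacity-achieving at high photon efficiency \cite{wang2014}. These results concern two signals, a surrogate criterion, or a limit. Theorem~\ref{thm:poisson} concerns the error probability itself at every $M$.

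\textbf{Quantum receivers.} For orthogonal signals of random phase in thermal noise, photon counting is the best measurement, and its performance is classical \cite{liu1970,helstrom1976}. With a phase reference, other receivers improve on counting \cite{guha2010}. PPM codes attain the capacity per unit cost of quantum channels \cite{ding2019}, a first-order statement, and capacities without a phase reference are bounded in \cite{fanizza2021}. We know of no earlier result that optimizes the signal set and the measurement jointly at finite $M\ge3$ in thermal noise.

\textbf{Correlation inequalities and Hilbert functions.} The Gaussian counterpart of our problem is the weak simplex conjecture, for which Mulgund has announced a proof \cite{mulgund2026}. For Gaussian noise with unknown phase, Scholtz and Weber proved orthogonal signals locally optimal \cite{scholtz1966}. Global optimality in that model can be deduced from Royen's correlation inequality \cite{royen2014}, and we do not claim it. Our Poisson proof uses the rearrangement principle behind the inequalities of Lorentz \cite{lorentz1953} and Harris \cite{harris1960}. Those tools need jointly distributed likelihood ratios, which the quantum problem lacks. We replace them by semicontinuity of dimension, the standard reason why generic forms have the smallest Hilbert function (see, e.g., \cite{froberg1985}). What is new here is the reduction of quantum signal design to this algebraic fact.

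\section{System Model and the Layer Identity}\label{sec:model}
We use the polynomial model of the field \cite{bargmann1961}. For $L$ modes, let $\sR=\C[x_1,\dots,x_L]$, and let $\sR_d$ be its homogeneous part of degree $d$, the space of $d$-photon states. The monomials $\prod_ix_i^{n_i}/\sqrt{n_i!}$ are orthonormal, and the state space is the Hilbert sum of the $\sR_d$. A \emph{mode} is a unit vector $f\in\sR_1$. The normalized monomials in any orthonormal basis of modes are again orthonormal. If the basis contains $f$, the number operator $\hat n_f$ multiplies each monomial by its exponent of $f$. Logarithms are natural.

\begin{assumption}[Thermal background]\label{as:thermal}
In the absence of a signal, the modes are independent and thermal with mean photon number $N>0$. With $q=N/(N+1)$, the background state $\tau$ acts on $\sR_d$ as the scalar $\tau_d=(1-q)^Lq^d$.
\end{assumption}
\begin{assumption}[No phase reference]\label{as:phase}
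Message $m\in\{1,\dots,M\}$ is sent as a coherent state of amplitude $\alpha_m\in\C^L$. The receiver obtains
\begin{equation}\label{eq:state}
\rho_m=\E\big[D(h\alpha_m)\,\tau\,D(h\alpha_m)^*\big],
\end{equation}
where $D$ is the displacement operator and the complex gain $h$ has a known, circularly symmetric law.
\end{assumption}
The \emph{energy} of signal $m$ is $\norm{\alpha_m}^2$, in photons. A gain with $|h|=1$ describes an unknown carrier phase, and other laws add loss or fading. Pilots are allowed as part of $\alpha_m$. Message $m$ has prior probability $\pi_m>0$.

A \emph{receiver} with list size $\ell$, $1\le\ell<M$, is any quantum measurement whose outcomes are the $\ell$-element sets of messages. Let $Z_m$ be the sum of the measurement operators of the lists containing $m$. Then
\begin{equation}\label{eq:receiver}
0\preceq Z_m\preceq I,\qquad \sum_mZ_m=\ell I,
\end{equation}
and the receiver succeeds with probability $\sum_m\pi_m\tr(\rho_mZ_m)$. We write $P_\ell$ for the supremum over receivers, so that $1-P_1$ is the minimum error probability. The Holevo information is $\chi=\sum_m\pi_mS(\rho_m\|\bar\rho)$, where $\bar\rho=\sum_m\pi_m\rho_m$ and $S(\cdot\|\cdot)$ is the quantum relative entropy. It bounds the mutual information of every receiver \cite{holevo1973}. Neither $P_\ell$ nor $\chi$ increases if the same quantum channel is applied to all the states.

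\begin{lemma}[Likelihood ratio]\label{lem:ratio}
Under Assumptions~\ref{as:thermal} and \ref{as:phase}, a signal of energy $E$ in mode $f$ gives the state $\tau\Lambda^E(\hat n_f)$, where
\begin{equation}\label{eq:ratio}
\Lambda^E(n)=\E\bigg[e^{-\frac{|h|^2E}{N+1}}\sum_{k=0}^n\binom nk\frac1{k!}\Big(\frac{|h|^2E}{N(N+1)}\Big)^k\bigg].
\end{equation}
The function $\Lambda^E$ is nondecreasing, and it is strictly increasing if $E>0$ and $\Pr\{h\ne0\}>0$.
\end{lemma}
This is the Laguerre counting law \cite{lachs1965}, and only its monotonicity will matter. We call an ensemble \emph{monotone} if, for some $r$,
\begin{equation}\label{eq:monotone}
\rho_m=\tau\,\Lambda_m(\hat n_{f_{m,1}},\dots,\hat n_{f_{m,r}}),
\end{equation}
where the modes $f_{m,1},\dots,f_{m,r}$ are orthonormal for each $m$, and $\Lambda_m:\N^r\to[0,\infty)$ is nondecreasing in every argument. The modes of different messages may overlap in any way.

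Modes orthogonal to all the $f_{m,i}$ form a tensor factor that is independent of the message. Discarding or appending such modes changes neither $P_\ell$ nor $\chi$. We therefore take $L=Mr$ and name the variables $x_{m,i}$. The \emph{separated ensemble} has the same priors and the same functions $\Lambda_m$, but with $f_{m,i}=x_{m,i}$. Its quantities carry the superscript $\perp$.

For $t\ge0$, let $U_m(t)=\{n\in\N^r:\pi_m\Lambda_m(n)>t\}$. The \emph{layer} $J_{m,d}(t)\subset\sR_d$ is the span of the eigenvectors of $\pi_m\tau^{-1}\rho_m$ in $\sR_d$ whose eigenvalues exceed $t$. We write $\Pi[V]$ for the orthogonal projection onto a subspace $V$.
\begin{proposition}[Layer identity]\label{prop:layers}
For a monotone ensemble,
\begin{equation}\label{eq:layers}
\pi_m\rho_m=\bigoplus_{d\ge0}\tau_d\int_0^\infty\Pi[J_{m,d}(t)]\,dt,
\end{equation}
and $J_{m,d}(t)$ is the degree-$d$ part of the ideal of $\sR$ generated by the products $\prod_if_{m,i}^{\,n_i}$, $n\in U_m(t)$.
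\end{proposition}
The layers are defined as spectral subspaces, through the inner product. Their description as ideals does not involve the inner product, and so it is preserved by changes of variables that no optical device implements.

\section{Why Separated Signals Are Best}\label{sec:separation}
The separated ensemble is diagonal in the monomials, so its performance is a matter of counting. We first carry subspaces from it to a general ensemble and then use them to bound every receiver.

\subsection{Degeneration of the Layers}
\begin{lemma}[Degeneration]\label{lem:degeneration}
For a monotone ensemble, a degree $d$, and a subspace $V\subset\sR_d$, there is a subspace $V'\subset\sR_d$ with $\dim V'=\dim V$ such that, for all $m$ and $t$,
\begin{equation}\label{eq:degeneration}
\dim\big(V'\cap J_{m,d}(t)\big)\ge\dim\big(V\cap J^\perp_{m,d}(t)\big).
\end{equation}
Moreover, $\dim J_{m,d}(t)=\dim J^\perp_{m,d}(t)$.
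\end{lemma}
The subspace $V'$ is a limit of the images of $V$ under the substitutions $x_{m,i}\mapsto f_{m,i}+\varepsilon x_{m,i}$. These are invertible for small $\varepsilon>0$ even when the modes of different messages are linearly dependent, and one $V'$ serves all messages and thresholds.

\begin{corollary}[Correlation inequality]\label{cor:correlation}
Let $f_1,\dots,f_M$ be any modes and $k_1,\dots,k_M$ positive integers. If $W$ is the intersection of the spectral subspaces $\{\hat n_{f_m}<k_m\}$, then
\begin{equation}\label{eq:correlation}
\tr\big(\tau\,\Pi[W]\big)\ge\prod_m(1-q^{k_m}).
\end{equation}
\end{corollary}
The right side is the probability that $M$ orthogonal modes all stay below their thresholds. The events of low photon number are thus positively correlated in a thermal field, although for overlapping modes they cannot be tested jointly.

\subsection{The Separation Theorem}
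For a count vector $n=(n_1,\dots,n_M)$, with $n_m\in\N^r$ and total count $|n|$, let $T_\ell(n)$ be the sum of the $\ell$ largest of the numbers $\pi_m\Lambda_m(n_m)$.
\begin{theorem}[Separation]\label{thm:separation}
Every monotone ensemble has the following properties.
\begin{enumerate}
\item[(i)] For every list size,
\begin{equation}\label{eq:separation}
P_\ell\le P_\ell^\perp=\sum_n\tau_{|n|}\,T_\ell(n).
\end{equation}
\item[(ii)] On each $\sR_d$, the eigenvalues of $\bar\rho$ majorize those of $\bar\rho^\perp$. Hence $\chi\le\chi^\perp$.
\item[(iii)] In the separated ensemble, counting the photons in every mode attains both $P^\perp_\ell$ and $\chi^\perp$.
\end{enumerate}
\end{theorem}
The comparison holds separately at each photon number and each threshold. For $\ell=1$, a receiver collects from the layers at most the dimension of their sum, and this dimension is largest when the messages use separate modes. A counter attains it there, because the layers are spanned by monomials. No receiver for the original ensemble has to be computed.

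\section{The Optimal Signal Set and Its Performance}\label{sec:ppm}
\subsection{Optimality of PPM}
By \emph{PPM with energies} $E_1,\dots,E_M$ we mean the signal set that sends message $m$ with energy $E_m$ in the $m$th of $M$ orthogonal modes.
\begin{theorem}[PPM is optimal]\label{thm:ppm}
Under Assumptions~\ref{as:thermal} and \ref{as:phase}, let $\norm{\alpha_m}^2\le E_m$ for all $m$, in any number of modes. Then $P_\ell$, for every $\ell$, and $\chi$ are at most the values that photon counting attains for PPM with energies $E_1,\dots,E_M$. In particular, for equiprobable messages of energy at most $E$, the minimum error probability over all signal sets and all receivers is
\begin{equation}\label{eq:exact}
\epsilon^\star=1-\frac1M\sum_{n\ge0}\Lambda^E(n)\big[(1-q^{n+1})^M-(1-q^n)^M\big].
\end{equation}
\end{theorem}
For equal priors and energies, the receiver that attains \eqref{eq:exact} selects the largest count. It needs no knowledge of the energy, the background, or the fading law. The optimum is also rigid.
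\begin{proposition}[Cost of overlap]\label{prop:gap}
Under Assumptions~\ref{as:thermal} and \ref{as:phase}, let the messages be equiprobable, with $\norm{\alpha_m}^2=E>0$ for all $m$, and let $c=\max_{m\ne m'}|\ip{\alpha_m}{\alpha_{m'}}|/E$. Then the minimum error probability of this set exceeds $\epsilon^\star$ by at least
\begin{equation}\label{eq:gap}
\frac{q(1-q)^M}{M}\big(\Lambda^E(1)-\Lambda^E(0)\big)\big(1-\sqrt{1-c^2}\big).
\end{equation}
If $\Pr\{h\ne0\}>0$, the set is therefore optimal if and only if its signals are orthogonal.
\end{proposition}
Theorem~\ref{thm:separation} also covers channels that spread a signal over several modes.
\begin{corollary}[Rayleigh multipath]\label{cor:multipath}
Under Assumption~\ref{as:thermal}, let message $m$ displace the background by a zero-mean circular Gaussian vector with covariance $\Gamma_m$. Among all ensembles in which the $\Gamma_m$ have given nonzero eigenvalues, $P_\ell$ and $\chi$ are maximized when the ranges of the $\Gamma_m$ are orthogonal.
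\end{corollary}
For finite-duration waveforms and finitely many independent Rayleigh paths, guard intervals make these ranges orthogonal without changing the eigenvalues. When time is unconstrained, signal design for such a channel therefore reduces to choosing the eigenvalues of each waveform.

\subsection{Exact Limits}
Write $\epsilon^\star(M,E)$ for \eqref{eq:exact}, and let $M^\star(E,\epsilon)$ be the largest $M$ with $\epsilon^\star(M,E)\le\epsilon$. Let $Q$ be the standard normal tail function.
\begin{theorem}[Limits without fading]\label{thm:limits}
Let $|h|=1$, fix $N>0$, and put $C=\ln(1+1/N)$.
\begin{enumerate}
\item[(i)] $\epsilon^\star(2,E)=\frac12e^{-E/(2N+1)}$.
\item[(ii)] For every rate $R>0$, in nats per photon,
\begin{multline}\label{eq:exponent}
\lim_{E\to\infty}-\frac1E\ln\epsilon^\star\big(\lceil e^{RE}\rceil,E\big)\\
=\max_{0\le s\le1}\Big\{\frac{1-q^s}{1+N(1-q^s)}-sR\Big\}.
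\end{multline}
\item[(iii)] For fixed $\epsilon\in(0,1)$, as $E\to\infty$,
\begin{equation}\label{eq:second}
\ln M^\star=C\Big(E-\sqrt{(2N+1)E}\,Q^{-1}(\epsilon)\Big)+O(1).
\end{equation}
\end{enumerate}
\end{theorem}
The error probability and exponent of orthogonal signals go back to \cite{liu1970,helstrom1976}. The new content of (i) and (ii) is that they bound every coherent-state signal set and every receiver, including at low rates. Part (iii) is an optical analogue of the minimum energy needed to send a given number of bits in Gaussian noise \cite{polyanskiy2011}. It has no term of order $\ln E$.

\section{The Poisson Channel}\label{sec:poisson}
In the original problem, the receiver sees only photon arrivals, and the background is a Poisson process. This is not a case of Theorem~\ref{thm:ppm}, because such a receiver cannot filter a single mode out of the background. The same comparison nevertheless applies, with a rearrangement inequality in place of Lemma~\ref{lem:degeneration}.

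Under message $m$, the receiver observes a Poisson process on $[0,T]$ with intensity $\lambda+s_m(t)$. The dark current $\lambda$ is positive, and the measurable signals satisfy
\begin{equation}\label{eq:constraints}
0\le s_m(t)\le A,\qquad\int_0^Ts_m(t)\,dt\le E_m.
\end{equation}
\begin{theorem}[Disjoint pulses are optimal]\label{thm:poisson}
For every prior, consider the success probability at any list size, or the mutual information. No signal set obeying \eqref{eq:constraints} exceeds the value given by disjoint pulses of height $A$ and widths $E_m/A$. These pulses are admissible, and hence optimal, whenever $\sum_mE_m\le AT$.
\end{theorem}
With equal energies, the condition says that the duty cycle is at most $1/M$. At duty cycle exactly $1/M$, the optimal set is the one conjectured in \cite{wyner1987}.
\begin{corollary}[The problem of Gagliardi and Karp]\label{cor:slots}
Let the receiver observe independent Poisson counts of means $\lambda+s_{m,i}$ in $L\ge M$ slots, where $s_{m,i}\ge0$ and $\sum_is_{m,i}\le E$. For every $M$, $E$, $\lambda$, and prior, the error probability is minimized by $s_{m,i}=E\,\delta_{mi}$.
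\end{corollary}
This is Theorem~\ref{thm:poisson} with slots of unit duration and $A=E_m=E$.

\section{Discussion}\label{sec:discussion}
\textbf{Operating regimes.} The bounds hold for any bandwidth and are attained once $M$ modes are available. They remain exact if the slots undergo further random phase rotations, independent of the message, since these can only degrade a competitor and leave the PPM states unchanged. Under a constraint on the energy averaged over messages, Theorems~\ref{thm:ppm} and \ref{thm:poisson} reduce the design to the choice of $M$ pulse energies, which need not be equal. The absence of a phase reference is essential. With one, and as $N\to0$, two antipodal signals have error probability $\frac12(1-\sqrt{1-e^{-4E}})$ \cite{helstrom1976}, which is below the value in Theorem~\ref{thm:limits}(i).

\textbf{Extensions and open problems.} Theorem~\ref{thm:ppm} also applies when the hypotheses are the echoes of one laser waveform at $M$ delays and Doppler shifts. For an echo of random phase, no waveform then does better than one whose shifts are orthogonal. We have not treated nonclassical transmitted light, whose likelihood ratio need not be monotone, or receivers that hold an entangled idler. When fewer than $M$ modes are available, our bounds still hold, but they do not identify the best signal set.

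\section{Conclusion}
Without a phase reference, neither overlapping coherent-state signals nor joint quantum measurements improve on lighting one slot and counting photons. The reason is that the layers of a monotone likelihood ratio are ideals, whose intersections are smallest for separate modes. The minimum error probability is therefore that of PPM at every alphabet size, and the same signal set is optimal on the Poisson channel with dark current.

\appendices
\section{Proofs for Sections~\ref{sec:model} and \ref{sec:separation}}\label{app:separation}
\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Complete $f$ to an orthonormal basis of modes. The displacement acts on $f$ alone, and averaging over the phase of $h$ makes the state of this mode diagonal in photon number. A thermal mode displaced with energy $E'=|h|^2E$ has the count generating function \cite{lachs1965,helstrom1976}
\begin{equation}\label{eq:pgf}
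G(z)=\frac1{1+N(1-z)}\exp\Big(-\frac{E'(1-z)}{1+N(1-z)}\Big).
\end{equation}
Since $1+N(1-z)=(N+1)(1-qz)$, this equals
\begin{equation*}
(1-q)e^{-\frac{E'}{N+1}}\sum_{k\ge0}\frac1{k!}\Big(\frac{E'}{(N+1)^2}\Big)^k\frac{z^k}{(1-qz)^{k+1}}.
\end{equation*}
The last fraction has the coefficient $\binom nkq^{n-k}$ at $z^n$. Dividing by the background probability $(1-q)q^n$ and averaging over $h$ gives \eqref{eq:ratio}. Every term is nondecreasing in $n$, and the term $k=1$ is strictly increasing when $E'>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
The operator $\pi_m\tau^{-1}\rho_m$ preserves the finite-dimensional space $\sR_d$. Applying $a=\int_0^\infty\mathbf1\{a>t\}\,dt$ to its eigenvalues gives \eqref{eq:layers}.

Complete $f_{m,1},\dots,f_{m,r}$ to an orthonormal basis of modes, and use it as a system of variables for $\sR$. Then $J_{m,d}(t)$ is spanned by the monomials of degree $d$ whose exponents of $f_{m,1},\dots,f_{m,r}$ form a vector in $U_m(t)$. By monotonicity, increasing a coordinate of such a vector keeps it in $U_m(t)$. These monomials are therefore exactly those of degree $d$ that are divisible by one of the stated generators, and they span the degree-$d$ part of the ideal.
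\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degeneration}]
\emph{Two substitutions.} Let $g_\varepsilon$ be the algebra endomorphism of $\sR$ with $g_\varepsilon x_{m,i}=f_{m,i}+\varepsilon x_{m,i}$ for all $m$ and $i$. On $\sR_1$ it is a fixed linear map plus $\varepsilon I$, so it is a degree-preserving automorphism for all sufficiently small $\varepsilon>0$.

For each $m$, let $u_{m,\varepsilon}$ be the algebra endomorphism that sends $f_{m,i}$ to $f_{m,i}+\varepsilon x_{m,i}$, $i=1,\dots,r$, and fixes the modes orthogonal to $f_{m,1},\dots,f_{m,r}$. It tends to the identity on each $\sR_d$, and it too is an automorphism for small $\varepsilon$.

An automorphism maps the ideal generated by a set onto the ideal generated by the image of that set. By Proposition~\ref{prop:layers},
\begin{equation}\label{eq:same}
g_\varepsilon J^\perp_{m,d}(t)=u_{m,\varepsilon}J_{m,d}(t),
\end{equation}
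because both sides are the degree-$d$ part of the ideal generated by $\prod_i(f_{m,i}+\varepsilon x_{m,i})^{n_i}$, $n\in U_m(t)$. In particular, the two layers have the same dimension.

\emph{The limit.} The orthogonal projections of a given rank on $\sR_d$ form a compact set. Choose $\varepsilon_j\to0$ such that $\Pi[g_{\varepsilon_j}V]$ converges, and call the limit $\Pi[V']$. Then $\dim V'=\dim V$.

Now fix $m$ and $t$, and let $k=\dim(V\cap J^\perp_{m,d}(t))$. By \eqref{eq:same}, the space $g_{\varepsilon_j}V\cap u_{m,\varepsilon_j}J_{m,d}(t)$ contains $k$ orthonormal vectors. Along a subsequence, they converge to $k$ orthonormal vectors. The limits lie in $V'$ because the projections converge, and in $J_{m,d}(t)$ because $u_{m,\varepsilon_j}^{-1}$ tends to the identity. This proves \eqref{eq:degeneration}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:correlation}]
Take $r=1$, any prior, $\Lambda_m(n)=q^{-k_m}\mathbf1\{n\ge k_m\}$, and $t=0$. Apply Lemma~\ref{lem:degeneration} to $V=\sum_mJ^\perp_{m,d}(0)$. Then $V'$ contains every $J_{m,d}(0)$, so the sum of these layers has dimension at most $\dim V$. Its orthogonal complement in $\sR_d$ is $W\cap\sR_d$. Hence $\dim(W\cap\sR_d)$ is at least the number of monomials of degree $d$ with $n_m<k_m$ for all $m$. Multiply by $\tau_d$ and sum over $d$.
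\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
(i) Fix a receiver, and let $Z_{m,d}$ be the compression of $Z_m$ to $\sR_d$. These operators satisfy \eqref{eq:receiver} on $\sR_d$. By \eqref{eq:layers}, the success probability is $\sum_d\tau_d\int_0^\infty\Phi_d(t)\,dt$, where
\begin{equation*}
\Phi_d(t)=\sum_m\tr\big(\Pi[J_{m,d}(t)]\,Z_{m,d}\big).
\end{equation*}
Let $k_t(n)$ be the number of messages $m$ with $n_m\in U_m(t)$. We claim that
\begin{equation}\label{eq:key}
\Phi_d(t)\le\sum_{|n|=d}\min\{\ell,k_t(n)\}.
\end{equation}

Fix $d$ and $t$, and abbreviate the layers to $J_m$ and $J_m^\perp$. Let $V$ be spanned by the monomials $x^n$ of degree $d$ with $k_t(n)>\ell$, and let $V'$ be given by Lemma~\ref{lem:degeneration}. Let $W_m$ be the orthogonal complement of $V'$ in $V'+J_m$. Then
\begin{equation*}
\Pi[J_m]\preceq\Pi[V'+J_m]=\Pi[V']+\Pi[W_m],
\end{equation*}
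and $\dim W_m=\dim J_m-\dim(V'\cap J_m)$. Using \eqref{eq:receiver} and then Lemma~\ref{lem:degeneration},
\begin{align*}
\Phi_d(t)&\le\ell\dim V'+\sum_m\dim W_m\\
&\le\ell\dim V+\sum_m\big(\dim J_m^\perp-\dim(V\cap J_m^\perp)\big).
\end{align*}
All spaces in the last line are spanned by monomials. A monomial in $V$ contributes $\ell$, and any other contributes $k_t(n)$. This proves \eqref{eq:key}.

Since $\int_0^\infty\min\{\ell,k_t(n)\}\,dt=T_\ell(n)$, both $P_\ell$ and $P^\perp_\ell$ are at most the sum in \eqref{eq:separation}. Part (iii) shows that $P_\ell^\perp$ equals it.

(ii) On $\sR_d$, write $\bar\rho=\tau_dB$ and $\bar\rho^\perp=\tau_dB^\perp$. The operator $B^\perp$ is diagonal in the monomials. Let $V$ be spanned by $j$ monomials with the largest eigenvalues, and let $V'$ be given by Lemma~\ref{lem:degeneration}. As $\Pi[J]\succeq\Pi[V'\cap J]$ for every subspace $J$, \eqref{eq:layers} and \eqref{eq:degeneration} give
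\begin{align*}
\tr(\Pi[V']B)&\ge\sum_m\int_0^\infty\dim\big(V'\cap J_{m,d}(t)\big)\,dt\\
&\ge\sum_m\int_0^\infty\dim\big(V\cap J^\perp_{m,d}(t)\big)\,dt\\
&=\tr(\Pi[V]B^\perp).
\end{align*}
By Ky Fan's maximum principle \cite{bhatia1997}, the sum of the $j$ largest eigenvalues of $B$ is at least $\tr(\Pi[V']B)$. The traces of $B$ and $B^\perp$ agree, because corresponding layers have equal dimensions. This is the claimed majorization.

Let $\eta(a)=-a\ln a$, and denote restriction to $\sR_d$ by a subscript $d$. All the states are block diagonal, so
\begin{equation*}
\chi=\sum_d\Big[\tr\eta(\bar\rho_d)-\sum_m\pi_m\tr\eta(\rho_{m,d})\Big],
\end{equation*}
with nonnegative brackets. The blocks $\rho_{m,d}$ and $\rho^\perp_{m,d}$ have the same eigenvalues. Majorization and the concavity of $\eta$ give $\tr\eta(\bar\rho_d)\le\tr\eta(\bar\rho_d^\perp)$. Hence $\chi\le\chi^\perp$.

(iii) The separated states are diagonal in the monomials, so the mutual information of the counts equals $\chi^\perp$. Message $m$ and count vector $n$ have joint probability $\tau_{|n|}\pi_m\Lambda_m(n_m)$. Listing the $\ell$ most probable messages attains the sum in \eqref{eq:separation}.
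\end{proof}

\section{Proofs for Sections~\ref{sec:ppm} and \ref{sec:poisson}}\label{app:ppm}
\begin{proof}[Proof of Theorem~\ref{thm:ppm}]
By Lemma~\ref{lem:ratio}, the ensemble is monotone with $r=1$. If $\alpha_m=0$, any mode may be assigned to message $m$. The separated ensemble is PPM with energies $\norm{\alpha_m}^2$, and Theorem~\ref{thm:separation} bounds $P_\ell$ and $\chi$ by its values.

This PPM ensemble is the image of PPM with energies $E_m$ under a quantum channel. For each $m$ with $E_m>0$, pass mode $m$ through a beam splitter of transmissivity $\norm{\alpha_m}^2/E_m$ whose other input is thermal with mean $N$. The background is preserved, and the amplitude $h\sqrt{E_m}$ becomes $h\norm{\alpha_m}$. The values for energies $E_m$ are thus at least as large, and counting attains them by Theorem~\ref{thm:separation}(iii).

For equal priors and energies, $T_1(n)=\Lambda^E(\max_mn_m)/M$. The maximum of $M$ background counts is at most $n$ with probability $(1-q^{n+1})^M$, which turns \eqref{eq:separation} into \eqref{eq:exact}.
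\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $f_m$ be the mode of $\alpha_m$. Here $L=M$, so $\tau_1=q(1-q)^M$. Take $d=1$ and $\Lambda^E(0)\le Mt<\Lambda^E(1)$. Then $J_{m,1}(t)=\C f_m$, and the right side of \eqref{eq:key} is $M$.

Let $m,m'$ attain the overlap $c$. The difference $\Pi[\C f_m]-\Pi[\C f_{m'}]$ has trace zero, rank at most two, and largest eigenvalue $\sqrt{1-c^2}$. Since $Z_{m',1}\preceq I-Z_{m,1}$, these two messages contribute at most $1+\sqrt{1-c^2}$ to $\Phi_1(t)$. Every other message contributes at most one. The slack in \eqref{eq:key} is thus at least $1-\sqrt{1-c^2}$ for these $t$, and it is nonnegative for all other $d$ and $t$. Integration gives \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multipath}]
In the eigenmodes of $\Gamma_m$, the state $\rho_m$ is a product of thermal states of means $N+\gamma$, where $\gamma\ge0$ runs over the eigenvalues. The likelihood ratio of one factor is
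\begin{equation*}
\frac{N+1}{N+\gamma+1}\Big(\frac{N+\gamma}{q(N+\gamma+1)}\Big)^n,
\end{equation*}
which is nondecreasing in $n$. Apply Theorem~\ref{thm:separation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Let $X$ be the count in the pulsed mode, whose generating function is \eqref{eq:pgf} with $E'=E$. Let $Y$ be the largest of the other $M-1$ counts, each of which is at least $n$ with probability $q^n=e^{-Cn}$. Ties are broken uniformly.

(i) For $M=2$, the error probability is
\begin{equation*}
\tfrac12\big(\Pr\{Y\ge X\}+\Pr\{Y>X\}\big)=\tfrac12(1+q)G(q).
\end{equation*}
Substitute $1+N(1-q)=1+q$ and $(1-q)/(1+q)=1/(2N+1)$.

(ii) Given $X$, the error probability lies between $\frac12\Pr\{Y\ge X\mid X\}$ and $\Pr\{Y\ge X\mid X\}=1-(1-q^X)^{M-1}$. Hence $\epsilon^\star$ is within an absolute constant factor of $\E\min\{1,Mq^X\}$. By \eqref{eq:pgf},
\begin{equation*}
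\frac1E\ln\E e^{\theta X}\to\kappa(\theta)=\frac{e^\theta-1}{1-N(e^\theta-1)},\qquad\theta<C,
\end{equation*}
and the moment is infinite for $\theta\ge C$. The function $\kappa$ is smooth and tends to infinity as $\theta\uparrow C$. The G\"artner--Ellis theorem and Varadhan's lemma \cite{dembo1998} give the exponent
\begin{equation*}
\inf_x\Big\{\kappa^*(x)+\max_{0\le s\le1}s(Cx-R)\Big\},
\end{equation*}
where $\kappa^*$ is the Legendre transform of $\kappa$. The expression is convex in $x$ and linear in $s$, so the infimum and maximum may be exchanged. The result is $\max_s\{-\kappa(-sC)-sR\}$, which is \eqref{eq:exponent}.

(iii) By \eqref{eq:pgf}, $X=X_0+X_1$ with independent terms. Here $X_0$ is a background count, and $X_1$ is compound Poisson with rate $E/(N+1)$ and jumps distributed as $1+X_0$. Thus $X_1$ has mean $E$ and variance $\sigma^2=(2N+1)E$. Writing it as a sum of $\lceil E\rceil$ independent identically distributed terms, the Berry--Esseen theorem shows that its normal approximation has error $O(E^{-1/2})$.

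Next, $Y$ is distributed as $\lfloor Y'/C\rfloor$, where $Y'$ is the maximum of $M-1$ standard exponential variables. Since $Y'$ has mean $\sum_{k<M}1/k$ and variance below $2$, we have $\E|Y-X_0-C^{-1}\ln M|=O(1)$ uniformly in $M\ge2$. The success probability lies between $\Pr\{X_1>Y-X_0\}$ and $\Pr\{X_1\ge Y-X_0\}$. As $Q$ is Lipschitz,
\begin{equation*}
\epsilon^\star(M,E)=Q\Big(\frac{E-C^{-1}\ln M}{\sigma}\Big)+O(E^{-1/2})
\end{equation*}
uniformly in $M$. Inverting this relation gives \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
\emph{Reduction to on--off signals.} Let $\Omega$ be the strip $[0,T]\times[0,1]$ together with $M$ further disjoint sets, the $m$th of area $(E_m-\int s_m)/A$. Let $R_m$ be the union of the $m$th of these sets with $\{(t,y):Ay<s_m(t)\}$. Then $R_m$ has area $E_m/A$.

Suppose that under message $m$ the receiver observes a Poisson process on $\Omega$ of intensity $\lambda+A\mathbf1_{R_m}$. Projecting the points in the strip onto the time axis gives the original observation. It therefore suffices to bound the performance on $\Omega$.

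Let $\E_0$ denote expectation under the constant intensity $\lambda$, and let $K_m$ be the number of points in $R_m$. The likelihood ratio of message $m$ is
\begin{equation*}
\Lambda_m=e^{-E_m}(1+A/\lambda)^{K_m}.
\end{equation*}
The best success probability and the mutual information are, respectively,
\begin{gather*}
\int_0^\infty\E_0\min\Big\{\ell,\sum_m\mathbf1\{\pi_m\Lambda_m>t\}\Big\}\,dt,\\
\E_0\,\eta\Big(\sum_m\pi_m\Lambda_m\Big)-\sum_m\pi_m\E_0\,\eta(\Lambda_m).
\end{gather*}
For disjoint pulses, the same formulas hold with independent $K_m$ of the same marginal laws. It remains to show that making the $K_m$ independent does not decrease $\E_0\,\phi(\sum_mw_m(K_m))$, for the concave functions $\phi$ and nondecreasing functions $w_m$ that appear above. All these expectations are finite, since Poisson variables have all exponential moments.

\emph{Rearrangement.} For a nonempty set $\mathcal S$ of messages, let $Y_{\mathcal S}$ count the points that lie in $R_m$ exactly for $m\in\mathcal S$. These counts are independent, and $K_m=\sum_{\mathcal S\ni m}Y_{\mathcal S}$. For each pair $(\mathcal S,m)$ with $m\in\mathcal S$ in turn, replace $Y_{\mathcal S}$ in $K_m$ by a new independent copy. After the last step, the $K_m$ are independent, with unchanged marginal laws.

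Consider one step, in which $Y$ is replaced by $Y'$, and condition on all other variables. The argument of $\phi$ changes from $a(Y)+b(Y)$ to $a(Y')+b(Y)$, where $a$ and $b$ are nondecreasing. For all $y$ and $y'$, concavity gives
\begin{multline*}
\phi\big(a(y)+b(y)\big)+\phi\big(a(y')+b(y')\big)\\
\le\phi\big(a(y')+b(y)\big)+\phi\big(a(y)+b(y')\big),
\end{multline*}
because the two arguments on the right lie between those on the left and have the same sum. Averaging over the exchangeable pair $(Y,Y')$ shows that the step does not decrease the expectation.
\end{proof}

\end{document}
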